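# Egorov's theorem for hyperbolic eigenfunctions at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be the Wigner distribution, in Zelditch's quantization, of a Laplace eigenfunction of frequency $1/h$ on a compact hyperbolic manifold. We prove that for every $t\in\mathbb R$ the remainder in Egorov's theorem is comparable, up to a fixed loss of derivatives, to $\min\{1,h|e^{-2t}-1|\}$ times the distance from $W$ to Liouville measure. Hence quantum unique ergodicity (QUE) with any given rate is equivalent to Egorov's theorem with the same rate, either at the Ehrenfest time or uniformly on the whole time axis. Unconditionally, the horospherical Schrödinger group describes the evolution of $W$ up to $O(h)$ for all times, and the evolved distribution converges exponentially to Liouville measure past the backward Ehrenfest time. This strengthens recent theorems of Han, which concern surfaces and logarithmic times and lose a factor of at least $93$ in the exponent of the rate.

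## 1. Introduction

### 1.1. Setting

Let $d\ge1$, $G=\mathrm{SO}_0(d+1,1)$ and $K=\mathrm{SO}(d+1)$. Let $Y=\Gamma\backslash G/K$ be a compact hyperbolic manifold. In the Iwasawa decomposition $G=NAK$, write $a_t=e^{tQ}$ and $n_x=\exp(\sum x_iU_i)$, normalized so that $n_xa_{\log y}K$ is the point $(x,y)$ of the upper half-space. Thus $[Q,U_i]=U_i$.

Put $X=\Gamma\backslash G$, with invariant probability measure $\mathrm{vol}$. The unit tangent bundle is $SY=X/M$, where $M$ is the centralizer of $A$ in $K$. We regard functions and distributions on $SY$ as $M$-invariant objects on $X$. Define
$$T_tf(g)=f(ga_t),\qquad L=\sum_{i=1}^dU_i^2,\qquad \Lambda=-\tfrac14L,\qquad S_\sigma=e^{i\sigma\Lambda}.$$
Here $T_t$ is composition with the geodesic flow. For $d=1$, $S_\sigma$ is Han's Schrödinger group $e^{-i\sigma U_+^2/4}$ along the stable horocycles.

We write $\|f\|_n$ for the $L^2$ Sobolev norm of order $n$ on $X$, and $\|u\|_{-n}=\sup_{\|f\|_n\le1}|u(f)|$.

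Let $\varphi$ be an eigenfunction, possibly complex valued, of the non-negative Laplacian:
$$\Delta\varphi=(d^2/4+\lambda^2)\varphi,\qquad \int|\varphi|^2\,d\mathrm{vol}=1,\qquad\lambda\ge1.$$
Put $h=1/\lambda$. The Ehrenfest time is $T_E=\frac12|\log h|$. Let $W(f)=\langle\mathrm{Op}(f)\varphi,\varphi\rangle$ be the Wigner distribution in Zelditch's quantization, recalled in §2.1. Define
$$D=W-\mathrm{vol},\qquad E_t=W\circ T_t-W,$$
$$\sigma(t)=h(e^{-2t}-1),\qquad \omega(t)=\min\{1,|\sigma(t)|\}.$$
Thus $E_t$ is the remainder in Egorov's theorem. For a sequence $\varphi_j$ with $\lambda_j\to\infty$ we add an index $j$ to these objects. The sequence *equidistributes* if $D_j(f)\to0$ for every smooth $f$. The QUE conjecture says that every such sequence does.

Our only dynamical input is exponential mixing ([Ra], [Mo]; see also [KM, §3]). There are $\beta\in(0,1]$, $\ell\in\mathbb N$ and $C$ such that, for smooth $f,g$ with $\mathrm{vol}(f)=0$,
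$$\Big|\int_X(T_tf)\,g\,d\mathrm{vol}\Big|\le Ce^{-\beta|t|}\|f\|_\ell\|g\|_\ell. \tag{1}$$
We fix such $\beta$ and $\ell$. On a surface with first positive eigenvalue $\mu_1$, any positive $\beta<\frac12-\operatorname{Re}\sqrt{1/4-\mu_1}$ is allowed.

### 1.2. Previous results

To our knowledge, the best previous results are those of Han [Han], for $d=1$.

1. **Unconditional bounds** (Theorem 1.1). For each fixed $\kappa$, $|E_t(f)|\le C_\kappa h\|f\|_{C^{2\lfloor\kappa\rfloor+6}}$ for $0\le t\le\kappa T_E$. Also $E_t(f)=O_f(he^{2|t|})$ for $-T_E\le t\le0$.
2. **Schrödinger approximation** (Theorem 6.3). For $t\le0$,
$$W(T_tf)-W(S_{\sigma(t)}f)=O_f\big(h(1+\sigma(t))^{13}\big).$$
This bound is small only for $|t|<\frac{14}{13}T_E$.
3. **Equivalence with QUE** (Theorem 1.2). If $W_j\to\nu$, then $W_j(T_{-T_E-s}f)\to\nu(S_{e^{2s}}f)$ for fixed $s$. Equidistribution is equivalent to $E_{j,-T_E}\to0$. It implies Egorov's theorem on $[-T_E-s_j,0]$ for some unspecified $s_j\to\infty$.
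4. **Rates** (Theorem 1.3). If $\|D_j\|_{-n}=O(h_j^\delta)$ with $0<\delta\le1$, then Egorov's theorem holds on $[-(1+\varepsilon)T_E,0]$ for $\varepsilon<\min\{\frac1{13},\frac\delta{2n}\}$, with remainder $O_f(h_j^{1-13\varepsilon}+h_j^{\delta-2n\varepsilon})$. Conversely, a remainder $O(h_j^\delta)$ at $-T_E$ gives equidistribution with an exponent smaller than $\frac1{93}\min\{\delta,\frac12\}$.

Han [Han, §1.2] expects $-2T_E$ to be the natural limit of the time range in item 4.

Exact relations between $W$ and the flow-invariant Patterson–Sullivan distributions were found earlier by Anantharaman and Zelditch [AZ1, AZ2], and extended to rank one spaces by Hilgert and Schröder [HS]. Gansemer and Hassell [GH] study the decay of traces of operators whose symbols evolve under the geodesic flow.

### 1.3. New results

**Theorem 1.** For every $n\in\mathbb N$ there are $n'$ and $C$, independent of $\varphi$, $\lambda$ and $t$, such that for **all** $t\in\mathbb R$:

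- **(a)** $\|E_t\|_{-n'}\le C\,\omega(t)\,\|D\|_{-n}$.
- **(b)** $\omega(t)\,\|D\|_{-n'}\le C\,\|E_t\|_{-n}$, provided $h\le h_0$, where $h_0>0$ is an absolute constant.
- **(c)** $\|W\circ T_t-W\circ S_{\sigma(t)}\|_{-n'}\le C\,h\,(1+|\sigma(t)|)^{-\beta/2}\,\|D\|_{-n}$.
- **(d)** $\|W\circ T_t-\mathrm{vol}\|_{-n'}\le C\,(1+|\sigma(t)|)^{-\beta/2}\,\|D\|_{-n}$.

For some $n_0=n_0(d)$, the norm $\|D\|_{-n_0}$ is bounded uniformly in $\varphi$ (Lemma 5). So (a), (c) and (d) give unconditional estimates.

In particular, (c) replaces the growing factor $(1+\sigma)^{13}$ of item 2 by a decaying one. Part (d) has no counterpart in [Han]. It shows that, uniformly over all eigenfunctions,
$$W(T_{-T_E-s}f)=\mathrm{vol}(f)+O_f(e^{-\beta s})\qquad(s\ge0).$$

**Corollary 2.** Let $\varphi_j$ be eigenfunctions with $\lambda_j\to\infty$. Let $t_j\ne0$ and $\varepsilon_j>0$ be arbitrary. The following are equivalent.

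- (i) $D_j(f)=O_f(\varepsilon_j)$ for all $f\in C^\infty(SY)$.
- (ii) $E_{j,t_j}(f)=O_f(\varepsilon_j\,\omega_j(t_j))$ for all $f\in C^\infty(SY)$.
- (iii) $\sup_{t\ne0}|E_{j,t}(f)|/\omega_j(t)=O_f(\varepsilon_j)$ for all $f\in C^\infty(SY)$.

The same holds with $o$ in place of $O$.

If $t_j\le-T_E+O(1)$, then $\omega_j(t_j)\asymp1$ for large $j$. This has three consequences.

- Equidistribution is equivalent to $\sup_{t\in\mathbb R}|E_{j,t}(f)|\to0$ for all $f$. It is also equivalent to Egorov's theorem along any one sequence $t_j\le-T_E+O(1)$. There is no barrier at $-2T_E$.
- For every $\delta>0$, equidistribution at rate $h^\delta$ is equivalent to an Egorov remainder $O_f(h^\delta)$ at $-T_E$. It is also equivalent to the same remainder uniformly on $\mathbb R$. No exponent is lost in either direction.
- By Lindenstrauss's theorem [Li], Hecke eigenfunctions on compact congruence surfaces satisfy Egorov's theorem uniformly for $t\in\mathbb R$.

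The limit formula of item 3 also becomes uniform in time.

**Corollary 3.** If $\lambda_j\to\infty$ and $W_j\to\nu$, then for every smooth $f$,
$$\sup_{t\in\mathbb R}\big|W_j(T_tf)-\nu(S_{\sigma_j(t)}f)\big|\to0.$$
Moreover $\nu(S_\sigma f)=\mathrm{vol}(f)+O_f((1+\sigma)^{-\beta/2})$ for $\sigma\ge0$.

Forward in time we have an explicit bound. As in [Han], let $\|f\|_{C^k}$ be the largest sup norm of a word of length at most $k$ in $Q,U_+,U_-$ applied to $f$. Here $U_+=U_1$, and $U_-$ is the unstable horocycle field with $[U_+,U_-]=2Q$.

**Theorem 4.** On every compact hyperbolic surface $\Gamma\backslash G/K$, $|E_t(f)|\le7h\|f\|_{C^3}$ for all $t\ge0$.

We do not optimize $n'$ in Theorem 1, and where Han's estimates apply they may use fewer derivatives. We make no claim about the QUE conjecture itself.

### 1.4. Method

We prove an exact formula
$$D(T_tf)=\int_0^\infty m_\lambda(e^{-2t}p)\,\rho_f(p)\,\frac{dp}p .$$
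Here $m_\lambda$ is a normalized Bessel function, and $\rho_f$ is the spectral density, with respect to $\Lambda$, of a flow-invariant distribution $P$.

The Fourier transform of $m_\lambda(|\xi|^2/4)$ is a multiple of $(1+|x|^2)^{-d/2-i\lambda}$. So the formula is a spectral version of the intertwining formula of [AZ1], which suggested it. We derive it independently, because we need bounds for $P$ in terms of $D$, and conversely, that are uniform in $\lambda$.

The idea of comparing $T_t$ with $S_{\sigma(t)}$ is Han's. Our converse (b) uses an explicit inversion operator, in place of his positivity argument.

## 2. Preliminaries

Let $R_g$ denote right translation, and put $N_x=R_{n_x}$. We define the Sobolev norms using a basis of $\mathfrak g$ made of the $U_i$ and bases of $\mathfrak a$, $\mathfrak m$ and $\mathfrak n^-$. On these last three spaces $\operatorname{ad}Q$ acts by $0$, $0$ and $-1$. Also $\operatorname{Ad}(n_x)$ is quadratic in $x$. Hence
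$$\|T_tf\|_n\le e^{n|t|}\|f\|_n,\qquad \|N_xf\|_n\le C(1+|x|)^{2n}\|f\|_n,\qquad T_tN_x=N_{e^tx}T_t. \tag{2}$$
Constants $C$ never depend on $\varphi$, $\lambda$, $t$ or $f$.

### 2.1. The Wigner distribution

We recall the standard construction; see [Z1, Z2] for $d=1$ and [HS, GHW] in general. Parametrize unit tangent vectors of hyperbolic space by the base point $z$ and the forward endpoint $b\in S^d$. Let $\langle z,b\rangle$ be the Busemann function, and let $db$ be the uniform probability measure.

There is a unique distribution $\tau$ on $S^d$ with $\varphi(z)=\int e^{(d/2+i\lambda)\langle z,b\rangle}\tau(b)\,db$. The function $\mathrm{Op}(f)\varphi$ is defined by inserting $f(z,b)$ in this integral. The distribution $\Phi=e^{(i\lambda-d/2)\langle z,b\rangle}\tau(b)$ descends to $SY$ and satisfies
$$Q\Phi=(i\lambda-\tfrac d2)\Phi,\qquad U_i\Phi=0,\qquad \int_KR_k\Phi\,dk=\varphi,\qquad W(f)=\Phi(f\bar\varphi).$$

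The next lemma is essentially known. For $d=1$, part (i) is due to Zelditch, and both parts appear in [Han]. The argument for (ii) is in the spirit of [SV].

**Lemma 5.** (i) For $u\in\{W,D\}$ and all smooth $f$,
$$u\big((Q^2+2i\lambda Q+L)f\big)=0. \tag{3}$$
(ii) There is $n_0=n_0(d)$ with $\|D\|_{-n_0}\le C$. If $d=1$ and $\Theta=\frac12(U_+-U_-)$, then $|W(f)|\le2(\|f\|_\infty+\|\Theta f\|_\infty)$.

*Proof.* (i) Put $s=d/2-i\lambda$. For smooth $f,g$ we have
$$\Phi((Qf)g)=\Phi(f\,(s-Q)g),\qquad \Phi((U_if)g)=-\Phi(f\,U_ig).$$
So for $u=W$ the left side of (3) equals $\Phi(fg)$, where
$$g=\big((s-Q)(s+2i\lambda-Q)+L\big)\bar\varphi=\big(Q^2-dQ+L+d^2/4+\lambda^2\big)\bar\varphi .$$
This vanishes, because $\Delta=-Q^2+dQ-L$ on $K$-invariant functions. The measure $\mathrm{vol}$ also satisfies (3), so $D$ does too.

(ii) For a distribution $v$ on $K/M=S^d$, put $Jv=\int_Kv(k)R_k\Phi\,dk$. Then $J1=\varphi$ and $J\delta=\Phi$, where $\delta$ is the point mass at $eM$.

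If $gk=k'a_rn$, then $R_gR_k\Phi=e^{(i\lambda-d/2)r}R_{k'}\Phi$ and $dk'=e^{-dr}dk$. Hence $R_gJ=J\pi(g)$, where $(\pi(g)v)(k')=e^{(i\lambda+d/2)r}v(k)$. This $\pi$ is a unitary spherical principal series representation on $L^2(S^d)$, and is therefore irreducible.

Averaging over $K$ gives $\langle R_g\varphi,\varphi\rangle=\langle\pi(g)1,1\rangle$. So $J$ is isometric on the span of the vectors $\pi(g)1$, which is dense. Thus $J:L^2(S^d)\to L^2(X)$ is an isometry.

Let $\Omega_K\ge0$ be the Casimir operator of $K$, and fix an integer $q>d/4$. Then $\delta=(1+\Omega_K)^qv$ for a fixed $v\in L^2(S^d)$. Since $\bar\varphi$ is $K$-invariant,
$$|W(f)|=\Big|\int (Jv)\,\bar\varphi\,(1+\Omega_K)^qf\,d\mathrm{vol}\Big|\le\|v\|_{L^2}\|(1+\Omega_K)^qf\|_\infty .$$
Sobolev embedding gives the first claim.

For $d=1$, $\Theta$ generates $K$ with period $2\pi$. We use instead $\delta=(1-\Theta)v$, where $\|v\|_{L^2}^2=\sum_{k\in\mathbb Z}(1+k^2)^{-1}<4$. ∎

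### 2.2. Functions of $\Lambda$

The spectral theorem for the unitary group $N_x$ gives
$$\phi(\Lambda)=\int_{\mathbb R^d}k_\phi(x)N_x\,dx,\qquad\text{where}\quad \int k_\phi(x)e^{ix\cdot\xi}dx=\phi(|\xi|^2/4),$$
whenever $k_\phi$ is integrable. If $\phi\in C_c^\infty([0,\infty))$, where we allow $\phi(0)\neq0$, then $k_\phi$ is a Schwartz function. Note that $\phi(\Lambda)1=\phi(0)$. From (2) we get
$$T_t\,\phi(\Lambda)=\phi(e^{2t}\Lambda)\,T_t \tag{4}$$
and
$$\|\phi(\Lambda)f\|_n\le C\|f\|_n\sum_{|\alpha|\le2n+d+1}\big\|\partial_\xi^\alpha[\phi(|\xi|^2/4)]\big\|_{L^1}. \tag{5}$$
Apply (5) to $\phi(p)=e^{i\sigma p}(1+p)^{-n-d-1}$ and the function $(1+\Lambda)^{n+d+1}f$. This gives
$$\|S_\sigma f\|_n\le C\|f\|_{3n+2d+2},\quad\text{locally uniformly in }\sigma. \tag{6}$$
Since $S_\sigma$ is unitary and fixes constants, it preserves $\mathrm{vol}$.

The next lemma is a Sobolev form of Margulis's observation that mixing implies equidistribution of expanding horospheres.

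**Lemma 6.** Let $\phi\in C_c^\infty([0,\infty))$. If $\mathrm{vol}(f)=0$ or $\phi(0)=0$, then
$$\|\phi(\Lambda)T_{-t}f\|_n\le C_{\phi,n}\,e^{-\beta t}\|f\|_{n+2\ell}\qquad(t\ge0).$$

*Proof.* If $\phi(0)=0$ we may subtract the mean of $f$. So assume $\mathrm{vol}(f)=0$.

Let $Z$ be a word of length at most $n+\ell$ in the basis of $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, $ZN_x=N_x\operatorname{Ad}(n_{-x})Z$ is a finite sum of terms $q(x)N_xU^\alpha Z'$. Here $q$ is a polynomial, and $Z'$ is a word of length at most $n+\ell$ in the basis of $\mathfrak a\oplus\mathfrak m\oplus\mathfrak n^-$.

We have $N_xU^\alpha=\partial_x^\alpha N_x$. Also $Z'T_{-t}=e^{-jt}T_{-t}Z'$, where $j\ge0$ is the number of letters of $Z'$ from $\mathfrak n^-$. After integration by parts in $x$, the function $Z\phi(\Lambda)T_{-t}f$ is therefore a finite sum of terms
$$e^{-jt}\int k(x)\,N_xT_{-t}Z'f\,dx,$$
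with $k$ a Schwartz function independent of $t$.

Each $Z'f$ has mean zero. By (1) and (2), the integral of such a term against a smooth $g$ is bounded by
$$Ce^{-\beta t}\|Z'f\|_\ell\int|k(x)|\,\|N_{-x}g\|_\ell\,dx\le Ce^{-\beta t}\|f\|_{n+2\ell}\|g\|_\ell .$$
The lemma now follows from the standard inequality $\|u\|_n\le C\sum_Z\|Zu\|_{-\ell}$, where $Z$ runs over the words of length at most $n+\ell$. ∎

## 3. Forward times

Let $u\in\{W,D\}$. By (3) and $LT_t=e^{-2t}T_tL$,
$$(\partial_t^2+2i\lambda\partial_t)\,u(T_tf)=-e^{-2t}u(T_tLf). \tag{7}$$
Solving this ordinary differential equation gives
$$u(T_tf)=u(f)+\frac{1-e^{-2i\lambda t}}{2i\lambda}u(Qf)-\int_0^t\frac{1-e^{-2i\lambda(t-s)}}{2i\lambda}\,e^{-2s}u(T_sLf)\,ds. \tag{8}$$
Both fractions have modulus at most $h$.

**Proof of Theorem 4.** We have $\Theta T_s=\frac12T_s(e^{-s}U_+-e^sU_-)$. So Lemma 5 gives $|W(T_sg)|\le2(1+\cosh s)\|g\|_{C^1}$. By (8), for $t\ge0$,
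$$|E_t(f)|\le h\Big(4+\int_0^\infty2(1+\cosh s)e^{-2s}ds\Big)\|f\|_{C^3}=\tfrac{19}3\,h\|f\|_{C^3}.\qquad∎$$

**Lemma 7.** For every $n$,
$$\sup_{t\ge0}|D(T_tf)|\le C\|D\|_{-n}\|f\|_{2n+2}.$$
The limit $P(f)=\lim_{r\to\infty}\frac1r\int_0^rD(T_tf)\,dt$ exists. It defines a distribution with
$$P\circ T_t=P,\qquad P(1)=0,\qquad\|P\|_{-2n-2}\le C\|D\|_{-n}.$$

*Proof.* Suppose that
$$|D(T_tf)|\le Ce^{at}\|D\|_{-n}\|f\|_k\quad\text{for all $f$ and all $t\ge0$},$$
where $k\ge n$ and $a$ is a positive odd integer. Then (8) gives the same bound with $(a,k)$ replaced by $(\max\{a-2,0\},k+2)$.

By (2) we may start with $k=n$ and with $a$ the odd element of $\{n,n+1\}$. After $(a+1)/2$ steps we obtain the first claim.

Inserting this bound in (8) gives $D(T_tf)=c_1+c_2e^{-2i\lambda t}+O(e^{-2t})$ as $t\to+\infty$, with $c_1,c_2$ independent of $t$. So the limit exists, and its properties follow at once. ∎

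## 4. An exact formula

Put $\gamma=\beta/2\in(0,\frac12]$ and $\theta=p\,\partial_p$. For $\rho\in C^\infty(0,\infty)$ define
$$[\rho]=\max_{0\le k\le6}\ \sup_{p>0}\frac{|\theta^k\rho(p)|}{\min\{p^\gamma,p^{-2}\}} .$$

**Lemma 8.** For each smooth $f$ there is a unique $\rho_f\in C^\infty(0,\infty)$ such that
$$P(\phi(\Lambda)f)=\int_0^\infty\phi(p)\rho_f(p)\frac{dp}p\qquad\text{for all }\phi\in C_c^\infty(0,\infty).$$
It satisfies
$$\rho_{T_tf}(p)=\rho_f(e^{2t}p),\qquad\rho_{Qf}=2\theta\rho_f,\qquad\rho_{\psi(\Lambda)f}=\psi\rho_f, \tag{9}$$
where $\psi$ may be any element of $C_c^\infty(0,\infty)$, or $\psi(p)=p$, or $\psi(p)=e^{i\sigma p}$. For every $n$ there is $n'$ with
$$[\rho_f]\le C\|P\|_{-n}\|f\|_{n'}. \tag{10}$$

*Proof.* By (5), the stated identity defines $\rho_f$ as a distribution. The first relation in (9) follows from (4) and the invariance of $P$. The second is its derivative at $t=0$. The third follows from the multiplicativity of the functional calculus.

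Put $r=2n+d+1$. For $\phi$ supported in $[\frac12,2]$, (5) and (9) give
$$\Big|\int\phi\;\theta^k\rho_f\,\frac{dp}p\Big|=2^{-k}|P(\phi(\Lambda)Q^kf)|\le C\|\phi\|_{C^r}\|P\|_{-n}\|f\|_{n+k}.$$
So all derivatives of $\rho_f$ lie in $H^{-r-1}_{\rm loc}(\frac12,2)$. Hence $\rho_f$ is smooth there, and by (9) it is smooth everywhere.

The bounds with $k\le r+2$ control the $H^1$ norm of $\rho_f$ near $p=1$. With $n_1=n+r+2$ we get
$$|\rho_f(1)|\le C\|P\|_{-n}\|f\|_{n_1}.$$

Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi(1)=1$. For $p=e^{-2t}\le1$, (9) and Lemma 6 give
$$|\rho_f(p)|=|\rho_{\chi(\Lambda)T_{-t}f}(1)|\le Cp^{\gamma}\|P\|_{-n}\|f\|_{n_1+2\ell}.$$
For $p=e^{2t}\ge1$ and a fixed integer $k\ge n_1/2+2$, (9) and (2) give
$$|\rho_f(p)|=p^{-k}|\rho_{T_t\Lambda^kf}(1)|\le Cp^{-2}\|P\|_{-n}\|f\|_{n_1+2k}.$$
Applying these two bounds to $f,Qf,\dots,Q^6f$ proves (10). ∎

Define
$$m_\lambda(p)=\frac{2p^{i\lambda/2}K_{i\lambda}(2\sqrt p)}{\Gamma(i\lambda)}=\frac1{\Gamma(i\lambda)}\int_0^\infty e^{-r-p/r}r^{i\lambda-1}dr .$$
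We use the following classical facts [DLMF, Ch. 10]. With the entire functions $A_\pm(p)={}_0F_1(;1\pm i\lambda;p)$, which satisfy $A_\pm(0)=1$,
$$m_\lambda(p)=A_-(p)+\frac{\Gamma(-i\lambda)}{\Gamma(i\lambda)}\,p^{i\lambda}A_+(p). \tag{11}$$
Both terms solve $\theta(\theta-i\lambda)y=py$. For fixed $\lambda$, the function $m_\lambda$ and all its derivatives are $O(e^{-\sqrt p})$ as $p\to\infty$. In particular $m_\lambda$ is bounded. Finally,
$$\int_0^\infty m_\lambda(p)\,p^{s}\,\frac{dp}p=\frac{\Gamma(s)\Gamma(s+i\lambda)}{\Gamma(i\lambda)}\qquad(\operatorname{Re}s>0). \tag{12}$$

**Proposition 9.** For all smooth $f$ and all $t\in\mathbb R$,
$$P(f)=\int_0^\infty\rho_f(p)\frac{dp}p,\qquad D(T_tf)=I_t(\rho_f),$$
where
$$I_t(\rho)=\int_0^\infty m_\lambda(e^{-2t}p)\rho(p)\frac{dp}p .$$

*Proof.* In this proof $\varphi$ is fixed, and no uniformity is needed. Both sides of each formula vanish for $f=1$, so assume $\mathrm{vol}(f)=0$.

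*Step 1: nonzero frequencies.* Define distributions on $(0,\infty)$ by $u_t(\phi)=D(T_t\phi(\Lambda)f)$. They depend smoothly on $t$, and (7) gives
$$(\partial_t^2+2i\lambda\partial_t)u_t=4e^{-2t}p\,u_t .$$
The smooth functions $y_1=m_\lambda(e^{-2t}p)$ and $y_2=A_-(e^{-2t}p)$ solve the same equation. By (11) they are linearly independent for each $p$. Their Wronskian in $t$ is therefore $e^{-2i\lambda t}w(p)$, with $w$ smooth and nowhere zero.

Multiplying $(u_t,\partial_tu_t)$ by the inverse of the fundamental matrix gives a vector that is constant in $t$. So $u_t=c_1y_1+c_2y_2$, with distributions $c_1,c_2$ in $p$ that do not depend on $t$. Moreover
$$e^{-2i\lambda t}w\,c_2=y_1\,\partial_tu_t-(\partial_ty_1)\,u_t .$$

Let $t\to-\infty$. On a compact set of $p$, the distributions $u_t$ and $\partial_tu_t$ have bounded order and grow at most exponentially in $|t|$, by (2) and (5). The function $y_1$ and all its derivatives decay faster than any exponential. Hence $c_2=0$.

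By (11), $\frac1r\int_0^ry_1\,dt\to1$ in $C^\infty(0,\infty)$ as $r\to\infty$. The definition of $P$ then gives $c_1(\phi)=P(\phi(\Lambda)f)$. Setting $t=0$, we obtain
$$D(\phi(\Lambda)f)=\int_0^\infty\phi\,m_\lambda\,\rho_f\,\frac{dp}p\qquad\text{for }\phi\in C_c^\infty(0,\infty). \tag{13}$$

*Step 2: removing the cutoff.* Let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. Put
$$\phi_r(p)=\chi(e^{-2r}p)-\chi(e^{2r}p)\in C_c^\infty(0,\infty).$$
As $r\to\infty$, we have $\phi_r\to1$ pointwise and boundedly. Also
$$\chi(e^{-2r}\Lambda)f=\int k_\chi(x)N_{e^{-r}x}f\,dx\longrightarrow f\quad\text{in }C^\infty(X).$$

By (4), $\chi(e^{2r}\Lambda)f=T_rg_r$ with $g_r=\chi(\Lambda)T_{-r}f$. Lemma 6 gives $g_r\to0$ in $C^\infty(X)$. Lemma 7 then gives $D(T_rg_r)\to0$ and $P(T_rg_r)\to0$.

Hence $D(\phi_r(\Lambda)f)\to D(f)$ and $P(\phi_r(\Lambda)f)\to P(f)$. Dominated convergence in (13) and in Lemma 8 proves the formula for $P$, and the formula for $D$ at $t=0$. For general $t$, replace $f$ by $T_tf$ and use (9). ∎

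## 5. Uniform estimates for the Bessel multiplier

For $a>0$ and $b\ge0$ put
$$\widehat\rho(a)=\int_0^\infty e^{iap}\rho(p)\frac{dp}p,\qquad \mathcal R(a,b;\rho)=\int_0^\infty\big(m_\lambda(\lambda ap)-e^{iap}\big)e^{ibp}\rho(p)\frac{dp}p .$$
Then
$$I_t(\rho)=\widehat\rho(a)+\mathcal R(a,0;\rho)\qquad\text{with }a=he^{-2t}=h+\sigma(t). \tag{14}$$

**Lemma 10.** If $\phi$ is smooth and supported in $[\frac12,2]$, then for all $\lambda\ge1$, $a>0$ and $b\ge0$,
$$|\mathcal R(a,b;\phi)|\le C\|\phi\|_{C^5}\,\frac{h\,\min\{a+h,\,a^{-1}\}}{1+b},$$
with an absolute constant $C$.

*Proof.* Assume $\|\phi\|_{C^5}\le1$. Write $s=c+iv$ with $|c|\le2$. The function
$$\Psi(s)=\int_0^\infty p^{-s}e^{ibp}\phi(p)\frac{dp}p$$
is entire, and for fixed $b$ it decreases rapidly in vertical strips. Uniformly in $b$,
$$|\Psi(s)|\le C(1+b+|v|)^{-5}\quad(v\le0),\qquad|\Psi(s)|\le C\,\frac{1+v}{1+b}\quad(v\ge0). \tag{15}$$
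Indeed, for $v\le0$ the phase $bp-v\log p$ has derivative comparable to $b+|v|$ and higher derivatives $O(|v|)$, so we integrate by parts five times. For $v\ge0$ we integrate by parts once against $e^{ibp}$.

By Mellin inversion and (12),
$$\mathcal R(a,b;\phi)=\frac1{2\pi i}\int_{\operatorname{Re}s=1}\mathcal G(s)\,a^{-s}\,\Psi(s)\,ds, \tag{16}$$
where
$$\mathcal G(s)=\Gamma(s)\Big[\lambda^{-s}\frac{\Gamma(s+i\lambda)}{\Gamma(i\lambda)}-e^{i\pi s/2}\Big].$$
For the term $e^{iap}$, apply Mellin inversion first with $e^{-\zeta p}$, where $\zeta=ae^{-i\vartheta}$. Then let $\vartheta\uparrow\pi/2$, using dominated convergence.

*Claim.* On the lines $c=1$ and $c=-\frac32$, with $v_+=\max\{v,0\}$,
$$|\mathcal G(s)|\le Ch(1+|v|)^3e^{-\pi v_+}. \tag{17}$$

By Stirling's formula, the first term of $\mathcal G$ has modulus at most
$$C(1+|v|)^{c-\frac12}\Big(\frac{1+|v+\lambda|}\lambda\Big)^{c-\frac12}e^{-\frac\pi2(|v|+|v+\lambda|-\lambda)} .$$
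The fraction lies between $(1+|v|)^{-1}$ and $2(1+|v|)$, and $|v|+|v+\lambda|-\lambda\ge2v_+$. So this term is at most $C(1+|v|)e^{-\pi v_+}$. The term $\Gamma(s)e^{i\pi s/2}$ obeys the same bound. This proves (17) when $|s|^2\ge\lambda/4$, since then $1\le4h|s|^2$.

Suppose instead that $|s|^2\le\lambda/4$. Since $|s|\ge1$, we also have $|s|\le\lambda/4$. On the segment from $i\lambda$ to $i\lambda+s$,
$$\frac{\Gamma'}{\Gamma}(z)=\log z+O(1/|z|)=\log(i\lambda)+O(h|s|).$$
Integrating gives $\Gamma(s+i\lambda)/\Gamma(i\lambda)=\lambda^se^{i\pi s/2}(1+O(h|s|^2))$. This proves the claim.

By (15) and (17), the integral of $|\mathcal G\Psi|$ over either line is at most $Ch/(1+b)$. The line $c=1$ therefore gives
$$|\mathcal R(a,b;\phi)|\le \frac{Ch}{a(1+b)}.$$
This proves the lemma for $a\ge1$.

For $a\le1$, move the contour in (16) to $c=-\frac32$. The new integral is $O(ha^{3/2}/(1+b))$. There are four possible poles, all at most simple.

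- At $s=0$ the bracket in $\mathcal G$ vanishes, so there is no residue.
- At $s=-1$ the bracket equals $-i/(i\lambda-1)$. By (15) the contribution is $O(ha/(1+b))$.
- At $s=-i\lambda$ and $s=-1-i\lambda$, the residues of $\mathcal G$ have modulus $1$ and $\lambda/|1+i\lambda|$. Here $v=-\lambda$, so by (15) the contributions are $O((1+b+\lambda)^{-5})=O(h^2/(1+b))$.

The total is $O(h(a+h)/(1+b))$, which completes the proof. ∎

**Lemma 11.** If $[\rho]\le1$, then for all $\lambda\ge1$, $a>0$, $b\ge0$ and $t\in\mathbb R$,
$$|\widehat\rho(a)|\le C(1+a)^{-\gamma}, \tag{18}$$
$$|\mathcal R(a,b;\rho)|\le Ch(1+a+b)^{-\gamma}, \tag{19}$$
$$\big|I_t(\rho)-I_0(\rho)-\big(\widehat\rho(he^{-2t})-\widehat\rho(h)\big)\big|\le Ch\,\omega(t). \tag{20}$$
The constant depends only on $\gamma$.

*Proof.* A dyadic partition of unity gives $\rho(p)=\sum_{k\in\mathbb Z}\phi_k(2^{-k}p)$. Here $\phi_k$ is supported in $[\frac12,2]$, and
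$$\|\phi_k\|_{C^6}\le C\epsilon_k,\qquad \epsilon_k=\min\{2^{k\gamma},2^{-2k}\}.$$
Thus
$$\widehat\rho(a)=\sum_k\widehat{\phi_k}(2^ka),\qquad\mathcal R(a,b;\rho)=\sum_k\mathcal R(2^ka,2^kb;\phi_k).$$
Integration by parts gives $|\widehat{\phi_k}(a)|\le C\epsilon_k(1+a)^{-1}$. Lemma 10 implies $|\mathcal R(a,b;\phi_k)|\le C\epsilon_kh(1+a+b)^{-1}$. Since $0<\gamma<1$,
$$\sum_k\epsilon_k(1+2^kr)^{-1}\le C(1+r)^{-\gamma}\qquad(r\ge0).$$
This proves (18) and (19).

Since $\sum_k\epsilon_k(1+2^k)<\infty$, Lemma 10 also gives
$$|\mathcal R(a,0;\rho)|+|\mathcal R(a,0;\theta\rho)|\le Ch(a+h). \tag{21}$$
Put
$$F(t)=\mathcal R(he^{-2t},0;\rho)=\int_0^\infty\big(m_\lambda(p)-e^{ihp}\big)\rho(e^{2t}p)\frac{dp}p .$$
By (14), the left side of (20) is $|F(t)-F(0)|$. By (19) it is at most $Ch$. It remains to bound it by $Ch|\sigma(t)|$.

We have $F'(t)=2\mathcal R(he^{-2t},0;\theta\rho)$. For $t\le1$, (21) gives $|F'(t)|\le Ch^2e^{-2t}\le Ch|\sigma'(t)|$, and we integrate from $0$ to $t$. For $t\ge1$, (21) gives $|F(t)|+|F(0)|\le Ch^2$, while $|\sigma(t)|\ge h/2$. ∎

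## 6. Proofs of the main results

### Proof of Theorem 1

By Lemmas 7 and 8, for each $n$ there is $n'$ such that
$$[\rho_f]\le C\|D\|_{-n}\|f\|_{n'}. \tag{22}$$
We enlarge $n'$ finitely many times below. Write $\rho=\rho_f$, $\sigma=\sigma(t)$ and $a=he^{-2t}=h+\sigma$. Note that $1+a\asymp1+|\sigma|$.

Since $T_t$ and $S_\sigma$ preserve $\mathrm{vol}$, the distributions in (a), (c) and (d) are $D\circ T_t-D$, $D\circ T_t-D\circ S_\sigma$ and $D\circ T_t$.

**Part (d).** Proposition 9, (14), (18) and (19) give
$$|D(T_tf)|\le C(1+a)^{-\gamma}[\rho_f]. \tag{23}$$
Now apply (22).

**Part (a).** We have $E_t(f)=I_t(\rho)-I_0(\rho)$ and
$$|\widehat\rho(a)-\widehat\rho(h)|\le\int_0^\infty\min\{2,|\sigma|p\}\,|\rho(p)|\frac{dp}p\le C\omega(t)[\rho].$$
Now apply (20) and (22).

**Part (c).** By (9), $\rho_{S_\sigma f}=e^{i\sigma p}\rho$. If $t\le0$, then $\sigma\ge0$, and Proposition 9 gives
$$D(S_\sigma f)=\widehat\rho(a)+\mathcal R(h,\sigma;\rho).$$
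Hence, by (14) and (19),
$$|D(T_tf)-D(S_\sigma f)|=|\mathcal R(a,0;\rho)-\mathcal R(h,\sigma;\rho)|\le Ch(1+a)^{-\gamma}[\rho].$$
If $t>0$, then $|\sigma|\le1$. In this case the difference equals $\mathcal R(a,0;\rho_f)-\mathcal R(h,0;\rho_{S_\sigma f})$, whose modulus is at most $Ch([\rho_f]+[\rho_{S_\sigma f}])$. In both cases (22) and (6) finish the proof.

**Part (b).** Fix a smooth $\phi\ge0$ supported in $[\frac12,2]$ with $\int\phi\,dp/p=1$. Define
$$Bf=2\int_{\mathbb R}\phi(\Lambda)T_sf\,ds .$$
This operator depends on neither $\varphi$ nor $t$.

*Step 1: $B$ is continuous on $C^\infty(X)$.* For $s\le0$, Lemma 6 bounds the $H^n$ norm of the integrand by $Ce^{-\beta|s|}\|f\|_{n+2\ell}$.

For $s\ge0$, put $k=n+1$ and $\psi(p)=p^{-k}\phi(p)$. Then $\phi(\Lambda)T_sf=e^{-2ks}\psi(\Lambda)T_s\Lambda^kf$. By (2) and (5), its $H^n$ norm is at most $Ce^{-(n+2)s}\|f\|_{3n+2}$. So
$$\|Bf\|_n\le C\|f\|_{n_1},\qquad n_1=\max\{n+2\ell,\,3n+2\}.$$

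*Step 2: an inversion formula.* By (10), the map $f\mapsto\rho_f(p)$ is continuous on $C^\infty(X)$. So (9) and Proposition 9 give
$$\rho_{Bf}(p)=2\phi(p)\int_{\mathbb R}\rho_f(e^{2s}p)\,ds=\phi(p)\,P(f).$$
Applying Proposition 9 to $Bf$, we obtain
$$E_t(Bf)=\big(I_t(\phi)-I_0(\phi)\big)\,P(f). \tag{24}$$

*Step 3: a lower bound for the scalar factor.* The function $\widehat\phi$ is the characteristic function of an absolutely continuous probability measure. Hence $\sup_{a\ge1/2}|\widehat\phi(a)|<1$, while $\widehat\phi(h)\to1$ as $h\to0$. For $0\le a\le\frac12$,
$$\operatorname{Im}\widehat\phi\,'(a)=\int\cos(ap)\,\phi(p)\,dp\ge\tfrac12\cos1 .$$
So there is $c>0$ such that, for all small $h$ and all $a>0$,
$$|\widehat\phi(a)-\widehat\phi(h)|\ge2c\min\{1,|a-h|\}.$$
Apply (20) to the fixed function $\phi$, for which we may take $\gamma=\frac12$. We get an absolute $h_0>0$ such that
$$|I_t(\phi)-I_0(\phi)|\ge c\,\omega(t)\qquad\text{for all }h\le h_0\text{ and }t\in\mathbb R .$$

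*Step 4: conclusion.* Steps 1–3 give $\omega(t)\|P\|_{-n_1}\le C\|E_t\|_{-n}$. By (23) at $t=0$ and (10), there is $n'$ with $\|D\|_{-n'}\le C\|P\|_{-n_1}$. Together these prove (b). ∎

### Proof of Corollary 2

The distributions $D_j$ and $E_{j,t}$ are $M$-invariant, so testing them on $C^\infty(SY)$ is equivalent to testing them on $C^\infty(X)$.

By the Banach–Steinhaus theorem, a sequence of distributions on $X$ that is bounded on each test function is bounded in some $H^{-n}$. If it also tends to zero on each test function, then it tends to zero in $H^{-n-1}$, by Rellich's theorem.

Apply this to $D_j/\varepsilon_j$. Theorem 1(a) then gives (i)⇒(iii). The implication (iii)⇒(ii) is trivial. Finally, apply it to $E_{j,t_j}/(\varepsilon_j\omega_j(t_j))$. Theorem 1(b) then gives (ii)⇒(i). ∎

### Proof of Corollary 3

The function $\sigma_j(t)$ takes every value in $[0,\infty)$. So Theorem 1(c), Theorem 1(d) and Lemma 5 give, uniformly in $j$,
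$$|W_j(S_\sigma f)-\mathrm{vol}(f)|\le C_f(1+\sigma)^{-\beta/2}\qquad(\sigma\ge0).$$
Letting $j\to\infty$ gives the same bound for $\nu$.

For $\sigma$ in a bounded interval, the functions $S_\sigma f$ are bounded in every $H^n$, by (6). Also $W_j\to\nu$ in $H^{-n_0-1}$, by Lemma 5 and Rellich's theorem. Combining this with the bound for large $\sigma$ gives
$$\sup_{\sigma\ge-1}|(W_j-\nu)(S_\sigma f)|\to0 .$$
Since $\sigma_j(t)\ge-1$, Theorem 1(c) finishes the proof. ∎
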